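\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pin}{\mathcal{P}}
\newcommand{\Sn}{\mathcal{S}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\am}{\mathrm{am}}
\newcommand{\pure}{\mathrm{pure}}
\newcommand{\mn}{\mathrm{inf}}

\begin{document}

\title{Chain rules for $\alpha$-$z$ R\'enyi relative entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

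\begin{abstract}
The chain rule bounds the amount by which two different quantum channels can increase the relative entropy of two states. It is known for the Umegaki relative entropy and for the sandwiched R\'enyi relative entropies of order $\alpha>1$. We decide its validity for every $\alpha$-$z$ R\'enyi relative entropy that satisfies the Data Processing Inequality: it holds if and only if $\alpha>1$. This includes the Petz R\'enyi relative entropies of order $1<\alpha\le2$. For $\alpha<1$ we identify the optimal replacement. We also show that the reverse chain rule of Fang, Fawzi and Fawzi holds if and only if $\alpha<1$ or $z=\alpha$. As an application we obtain the Chernoff and Hoeffding exponents of adversarial channel discrimination, and find that adaptivity does not help the adversary.
\end{abstract}

\maketitle

\section{Introduction}

The Data Processing Inequality (DPI) says that the Umegaki relative entropy
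\[
D(\rho\|\sigma):=\tr[\rho(\log\rho-\log\sigma)]
\]
cannot increase when the same quantum channel is applied to both states. If two different channels $\N$ and $\M$ are applied, it can increase. The \emph{chain rule} of Fang, Fawzi, Renner and Sutter \cite{FFRS} bounds the increase:
\begin{equation}\label{eq:umegaki}
D(\N(\rho)\|\M(\sigma))\le D(\rho\|\sigma)+D^{\reg}(\N\|\M).
\end{equation}
Here $D^{\reg}(\N\|\M)$ is the relative entropy per use that the channels can create from a common input. Inequalities of this type control sequential protocols one round at a time. They underlie converse bounds for adaptive channel discrimination \cite{WBHK,FF} and generalized entropy accumulation \cite{MFSR}.

We study chain rules for the \emph{$\alpha$-$z$ R\'enyi relative entropies} of Audenaert and Datta \cite{AD}. For $\alpha\in(0,1)\cup(1,\infty)$ and $z>0$ these are
\[
D_{\alpha,z}(\rho\|\sigma):=\frac1{\alpha-1}\log Q_{\alpha,z}(\rho\|\sigma),\qquad
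Q_{\alpha,z}(\rho\|\sigma):=\tr\big(\sigma^{\frac{1-\alpha}{2z}}\rho^{\frac\alpha z}\sigma^{\frac{1-\alpha}{2z}}\big)^z .
\]
Negative powers are taken on the support, and $Q_{\alpha,z}:=\infty$ if $\alpha>1$ and $\supp\rho\not\subset\supp\sigma$. The choice $z=1$ gives the Petz R\'enyi relative entropy $D_\alpha$, and $z=\alpha$ gives the sandwiched one. The range of DPI was found by Zhang.

\begin{thm}[{\cite[Theorem 1.2]{Z1}}]\label{thm:dpi}
$D_{\alpha,z}$ satisfies DPI if and only if one of the following holds:
\begin{enumerate}
\item $0<\alpha<1$ and $z\ge\max\{\alpha,1-\alpha\}$;
\item $\alpha>1$ and $\max\{\frac\alpha2,\alpha-1\}\le z\le\alpha$.
\end{enumerate}
\end{thm}

We call such pairs $(\alpha,z)$ \emph{admissible}. Equality in DPI was studied in \cite{Z2}, and its relation to recovery maps in \cite{HJ,vLW}. All of these results concern a single channel.

\medskip

Let $\N,\M:\mathcal B(\h)\to\mathcal B(\K)$ be channels. For an ancilla $\R$ write $\N_\R:=\id_\R\otimes\N$. Set
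\begin{align*}
D_{\alpha,z}(\N\|\M)&:=\sup_{\R,\,\omega}D_{\alpha,z}(\N_\R(\omega)\|\M_\R(\omega)),\\
D^{\reg}_{\alpha,z}(\N\|\M)&:=\lim_{n\to\infty}\tfrac1nD_{\alpha,z}(\N^{\otimes n}\|\M^{\otimes n}).
\end{align*}
The smallest constant that can stand in a chain rule is the \emph{amortized} divergence of Wilde, Berta, Hirche and Kaur \cite{WBHK},
\begin{equation}\label{eq:am}
D^{\am}_{\alpha,z}(\N\|\M):=\sup_{\R,\,\rho,\,\sigma}\big\{D_{\alpha,z}(\N_\R(\rho)\|\M_\R(\sigma))-D_{\alpha,z}(\rho\|\sigma)\big\},
\end{equation}
where $\rho,\sigma$ are states on $\R\otimes\h$ with $D_{\alpha,z}(\rho\|\sigma)<\infty$. One always has $D^{\am}_{\alpha,z}\ge D^{\reg}_{\alpha,z}$. The chain rule is the opposite inequality, and the question of when amortization brings no gain goes back to \cite{WBHK}.

H.~Fawzi and O.~Fawzi \cite{FF} proved the chain rule for $z=\alpha>1$. The point $(\alpha,z)=(2,1)$ is covered by the chain rule of Fang and H.~Fawzi \cite{FaF} for the geometric R\'enyi relative entropy. Berta and Tomamichel \cite{BT} reproved the sandwiched case by pinching. For general R\'enyi relative entropies they obtained a weaker inequality, whose input term is the maximal R\'enyi relative entropy. The sandwiched and geometric cases have in common that they can be reduced to commuting states, by measurement in the first case and by preparation in the second. Neither reduction preserves $D_\alpha$ for $1<\alpha<2$, and to our knowledge the chain rule has been open there.

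Our first result settles the question in the whole admissible range. Let $D^{\pure}_{\alpha,z}(\N\|\M)$ denote the supremum in \eqref{eq:am} restricted to pure states $\rho,\sigma$.

\begin{thm}\label{thm:chain}
Let $(\alpha,z)$ be admissible.
\begin{enumerate}[label=(\roman*)]
\item For all channels $\N,\M$,
\[
D^{\am}_{\alpha,z}(\N\|\M)=\lim_{n\to\infty}\tfrac1nD^{\pure}_{\alpha,z}(\N^{\otimes n}\|\M^{\otimes n}).
\]
\item If $\alpha>1$, then $D^{\am}_{\alpha,z}=D^{\reg}_{\alpha,z}$. Thus for all channels $\N,\M$ and all states $\rho,\sigma$ on $\R\otimes\h$,
\begin{equation}\label{eq:chain}
D_{\alpha,z}(\N_\R(\rho)\|\M_\R(\sigma))\le D_{\alpha,z}(\rho\|\sigma)+D^{\reg}_{\alpha,z}(\N\|\M).
\end{equation}
\item If $\alpha<1$, then \eqref{eq:chain} fails: there are qubit channels with $D^{\reg}_{\alpha,z}(\N\|\M)<\infty$ and $D^{\am}_{\alpha,z}(\N\|\M)=\infty$.
\end{enumerate}
\end{thm}

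\begin{rem}
For $\N=\M$ the inequality \eqref{eq:chain} is DPI. Hence, among all pairs $(\alpha,z)$, the chain rule holds exactly in region (2) of Theorem \ref{thm:dpi}. Part (iii) is included for completeness. It is a version of the known advantage of adaptive strategies in symmetric channel discrimination \cite{HHLW,SHW}.
\end{rem}

There is also a chain rule in the other direction. It bounds from below what two channels must add, however their inputs are chosen. Set
\begin{align*}
D^{\mn}_{\alpha,z}(\N\|\M)&:=\inf_{\omega,\,\omega'}D_{\alpha,z}(\N(\omega)\|\M(\omega')),\\
D^{\mn,\reg}_{\alpha,z}(\N\|\M)&:=\inf_{n\ge1}\tfrac1nD^{\mn}_{\alpha,z}(\N^{\otimes n}\|\M^{\otimes n}),
\end{align*}
where $\omega,\omega'$ are states on $\h$. The \emph{reverse chain rule} is the inequality
\begin{equation}\label{eq:reverse}
D_{\alpha,z}(\N_\R(\rho)\|\M_\R(\sigma))\ge D_{\alpha,z}(\rho_\R\|\sigma_\R)+D^{\mn,\reg}_{\alpha,z}(\N\|\M),
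\end{equation}
where $\rho_\R,\sigma_\R$ are the marginals on $\R$. Fang, H.~Fawzi and O.~Fawzi \cite{FFF} proved it for the Umegaki and the sandwiched relative entropies, by passing through measured relative entropies. That route does not reach $D_\alpha$ with $\alpha<1$, which is the quantity that governs error exponents.

\begin{thm}\label{thm:reverse}
Let $(\alpha,z)$ be admissible. Then \eqref{eq:reverse} holds for all channels and states if and only if $\alpha<1$ or $z=\alpha$. Moreover, if $\alpha<1$ and $d=\dim\K$, then for every $n\ge1$
\begin{equation}\label{eq:rate}
D^{\mn,\reg}_{\alpha,z}(\N\|\M)\ge\frac1nD^{\mn}_{\alpha,z}(\N^{\otimes n}\|\M^{\otimes n})-\frac{2zd^2}{1-\alpha}\cdot\frac{\log(n+1)}n .
\end{equation}
\end{thm}

We apply this to the adversarial discrimination problem of \cite{FFF}. A tester receives the outputs of $n$ uses of either $\N$ or $\M$. The inputs are chosen by an adversary who knows the channel, has a quantum memory, and receives the environment after every use. Such an adversary can hold a purification of the earlier outputs, and can therefore prepare any extension of them. So the states that can reach the tester form the compact convex sets
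\[
\Sn_0(\N):=\{1\},\qquad
\Sn_n(\N):=\big\{(\id\otimes\N)(\rho):\ \rho\text{ a state on }\K^{\otimes(n-1)}\otimes\h,\ \tr_\h\rho\in\Sn_{n-1}(\N)\big\}.
\]
A non-adaptive adversary is limited to the states $\N^{\otimes n}(\omega)$, which belong to $\Sn_n(\N)$. The two errors of a test $0\le E\le\un$ are
\[
\varepsilon_n^{\rm I}(E):=\max_{\rho\in\Sn_n(\N)}\tr\rho(\un-E),\qquad
\varepsilon_n^{\rm II}(E):=\max_{\sigma\in\Sn_n(\M)}\tr\sigma E .
\]
The Stein exponent of this problem was found in \cite{FFF}. The classical problem was treated by Brand\~ao, Harrow, Lee and Peres \cite{BHLP}. For sequences of sets that are closed under tensor products, Fang \cite{Fang} and Fang and Hayashi \cite{FH} express the error exponents through regularized divergences between the sets. In the present problem such expressions still contain the optimization over adaptive strategies. Theorem \ref{thm:reverse} removes it.

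\begin{thm}\label{thm:exponents}
Suppose that $\tr[\N(\un)\M(\un)]>0$. Write $\Delta_\alpha:=D^{\mn,\reg}_{\alpha,1}(\N\|\M)$ and $\Delta_0:=\lim_{\alpha\downarrow0}\Delta_\alpha$. Then
\begin{equation}\label{eq:chernoff}
\lim_{n\to\infty}-\frac1n\log\min_E\big\{\varepsilon_n^{\rm I}(E)+\varepsilon_n^{\rm II}(E)\big\}=\sup_{0<\alpha<1}(1-\alpha)\Delta_\alpha ,
\end{equation}
and for every $\gamma>0$ with $\gamma\ne\Delta_0$,
\begin{equation}\label{eq:hoeffding}
\lim_{n\to\infty}-\frac1n\log\min\big\{\varepsilon_n^{\rm I}(E):\varepsilon_n^{\rm II}(E)\le e^{-n\gamma}\big\}=\sup_{0<\alpha<1}\frac{1-\alpha}\alpha(\Delta_\alpha-\gamma).
\end{equation}
Both exponents stay the same if the adversary is required to be non-adaptive.
\end{thm}

\begin{rem}
If $\tr[\N(\un)\M(\un)]=0$, a single use separates the channels without error. Otherwise \eqref{eq:rate} shows that $n$ copies determine the exponent \eqref{eq:chernoff} up to $2d^2\log(n+1)/n$. We do not determine the error exponents of the different problem in which the tester chooses the inputs adaptively.
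\end{rem}

The proofs start from the method of \cite{Z1,Z2}. There $Q_{\alpha,z}(\rho\|\sigma)$ is written as an extremum, over an auxiliary operator $H$, of an expression in which $\rho$ and $\sigma$ occur separately. In \cite{Z2} a channel is analyzed by comparing the optimal $H$ at its output with the optimal $H$ at its input. When DPI is saturated, the adjoint channel maps one to the other. With two channels there is no single adjoint. For $\alpha>1$ we transport the operator by a nonlinear map of the form $G\mapsto\M^\dagger(G^s)^{1/s}$, which suits the term containing $\sigma$. The main point, Lemma \ref{lem:key}, is that this operator also controls the term containing $\rho$, at a cost set by the channel divergence.

Section \ref{sect:lemmas} contains the lemmas. The three theorems are proved in Section \ref{sect:proof}.

\medskip

\textbf{Notations.} Hilbert spaces are finite-dimensional, states need not be faithful, and channels are completely positive and trace preserving. The Hilbert--Schmidt adjoint of $\N$ is $\N^\dagger$. We write $H>0$ for positive definite operators, $\|\cdot\|_t$ for Schatten (quasi-)norms and $\|\cdot\|$ for the operator norm. For a vector $\phi$, the operator $\phi\phi^*$ is $|\phi\rangle\langle\phi|$.

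From now on $(\alpha,z)$ is admissible, and we drop it from $D_{\alpha,z}$ and $Q_{\alpha,z}$. We put
\[
r:=\frac z\alpha,\qquad s:=\frac z{|1-\alpha|}.
\]
Admissibility means that $r,s\ge1$ if $\alpha<1$, and that $\frac12\le r\le1\le s$ if $\alpha>1$. For $t>0$ and $H,\omega\ge0$ let
\[
\Lambda_t(H,\omega):=\tr\big(\omega^{\frac1{2t}}H\omega^{\frac1{2t}}\big)^t=\tr\big(H^{\frac12}\omega^{\frac1t}H^{\frac12}\big)^t=\big\|H^{\frac12}\omega^{\frac1{2t}}\big\|_{2t}^{2t}.
\]
This is increasing and homogeneous of degree $t$ in $H$. Both $\Lambda_t$ and $Q$ are multiplicative under tensor products. By Fekete's lemma, the limits that define $D^{\reg}$ and appear in Theorem \ref{thm:chain}(i) exist and are suprema over $n$. Likewise the infimum that defines $D^{\mn,\reg}$ is a limit.

\section{Some lemmas}\label{sect:lemmas}

The first lemma is the variational formula of \cite{Z1,Z2} in product form. We include the proof because our states need not be faithful.

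\begin{lem}\label{lem:var}
Let $\rho,\sigma$ be states. If $\alpha>1$, then
\begin{equation}\label{eq:varmax}
Q(\rho\|\sigma)=\sup_{H>0}\Lambda_r(H,\rho)^\alpha\Lambda_s(H,\sigma)^{1-\alpha},
\end{equation}
and if this is finite, then
\begin{equation}\label{eq:holder}
\Lambda_r(H,\rho)^\alpha\le Q(\rho\|\sigma)\,\Lambda_s(H,\sigma)^{\alpha-1}\qquad\text{for all }H\ge0 .
\end{equation}
If $\alpha<1$, then
\begin{equation}\label{eq:varmin}
Q(\rho\|\sigma)=\inf_{H>0}\Lambda_r(H,\rho)^\alpha\Lambda_s(H^{-1},\sigma)^{1-\alpha}.
\end{equation}
\end{lem}

\begin{proof}
Put $q:=\frac{1-\alpha}z$, $W:=\sigma^{q/2}\rho^{1/r}\sigma^{q/2}$ and $H_0:=\sigma^{q/2}W^{\alpha-1}\sigma^{q/2}$. The nonzero eigenvalues of $\rho^{1/2r}H_0\rho^{1/2r}$ are those of $W^\alpha$, so $\Lambda_r(H_0,\rho)=\tr W^z$.

Let $\alpha>1$ and $\supp\rho\subset\supp\sigma$. Then
\[
H^{\frac12}\rho^{\frac1{2r}}=\big(H^{\frac12}\sigma^{\frac1{2s}}\big)\big(\sigma^{-\frac1{2s}}\rho^{\frac1{2r}}\big),\qquad\frac1{2r}=\frac1{2s}+\frac1{2z},
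\]
and H\"older's inequality gives \eqref{eq:holder}. Since $\Lambda_s(H_0,\sigma)=\tr W^z>0$, the supremum in \eqref{eq:varmax} is approached by $H_0+\epsilon\un$ as $\epsilon\downarrow0$. If the inclusion of supports fails, let $P$ be the projection onto $\ker\sigma$. Then $\Lambda_r(P,\rho)>0=\Lambda_s(P,\sigma)$, and $P+\epsilon\un$ shows that the supremum is infinite.

Let $\alpha<1$. Now $\frac1{2z}=\frac1{2r}+\frac1{2s}$. H\"older's inequality applied to $(\rho^{1/2r}H^{1/2})(H^{-1/2}\sigma^{1/2s})$ gives ``$\le$'' in \eqref{eq:varmin}. If $\rho,\sigma>0$, then $\Lambda_s(H_0^{-1},\sigma)=\tr W^z$, so equality holds. In general, apply this to $\rho+\epsilon\un$ and $\sigma+\epsilon\un$. Then use $\Lambda_t(H,\omega)\le\Lambda_t(H,\omega+\epsilon\un)$ and the continuity of $Q$.
\end{proof}

We collect two classical facts. The first is the Araki--Lieb--Thirring inequality, and the second is a theorem of Carlen and Lieb.

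\begin{lem}[\cite{Araki,CL}]\label{lem:known}
Let $H\ge0$.
\begin{enumerate}
\item If $t\ge1$, then $\Lambda_t(H,\omega)\le\tr\omega H^t$ for all $\omega\ge0$.
\item If $\frac12\le t\le1$, then $\omega\mapsto\Lambda_t(H,\omega)$ is convex on positive semidefinite operators.
\end{enumerate}
\end{lem}

For $\omega\ge0$ let $\nu(\omega)$ be the number of its distinct eigenvalues, let $E_j$ be its spectral projections, and let $\Pin_\omega(H):=\sum_jE_jHE_j$. The first inequality below is Hayashi's pinching inequality \cite{Hayashi}.

\begin{lem}\label{lem:pinch}
For $H,\omega\ge0$ we have $H\le\nu(\omega)\Pin_\omega(H)$, and
\[
\tr\omega\,\Pin_\omega(H)^t\le
\begin{cases}\Lambda_t(H,\omega),&t\ge1,\\ \nu(\omega)\Lambda_t(H,\omega),&0<t\le1.\end{cases}
\]
If $\omega$ acts on $(\mathbb C^d)^{\otimes n}$ and commutes with the permutations of the factors, then $\nu(\omega)\le(n+1)^{d^2}$.
\end{lem}

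\begin{proof}
The map $\Pin_\omega$ is the average of $\nu(\omega)$ unitary conjugations, one of which is the identity. This gives the first inequality. With $Z:=\omega^{1/2t}H\omega^{1/2t}$ we have
\[
\tr\omega\,\Pin_\omega(H)^t=\tr\Pin_\omega(Z)^t=\sum_j\tr\big(Z^{1/2}E_jZ^{1/2}\big)^t .
\]
For $t\ge1$ the middle term is at most $\tr Z^t$, by convexity of $Z\mapsto\tr Z^t$. For any $t>0$ each term of the last sum is at most $\tr Z^t$. Finally, $\nu(\omega)$ is the dimension of the unital algebra generated by $\omega$. The permutation invariant operators form an algebra of dimension $\binom{n+d^2-1}n\le(n+1)^{d^2}$.
\end{proof}

For $T>0$ let $\kappa(T):=\|T\|\,\|T^{-1}\|$ and $m(T):=1+\lfloor\log_2\kappa(T)\rfloor$. Unital positive maps, such as pinchings and adjoints of channels, do not increase $\kappa$. The \emph{dyadic decomposition} of $T$ consists of the numbers $a_k:=2^{k-1}\|T^{-1}\|^{-1}$ and the spectral projections $P_k$ of $T$ for the intervals $[a_k,2a_k)$, where $1\le k\le m(T)$. These projections sum to $\un$. By the Cauchy--Schwarz inequality, for every vector $\chi$ and every $t>0$,
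\begin{equation}\label{eq:dyadic}
\sum_ka_k^{\frac1{2t}}\|P_k\chi\|\le m(T)^{\frac12}\big\langle\chi,T^{\frac1t}\chi\big\rangle^{\frac12}.
\end{equation}

The next lemma is the core of the case $\alpha>1$. Its difficulty is that $\Lambda_r(G,\omega)$ is not monotone in $\omega$ when $r<1$, so the coherences of the input between the subspaces $P_k\h$ cannot be pinched away. We move the power of $\omega$ to the environment, where its exponent lies in $[0,1]$, and we treat each coherence with one ancillary qubit.

\begin{lem}\label{lem:key}
Let $\alpha>1$. Let $\N,\M$ be channels and let $C<\infty$ be such that
\[
Q\big(\N_{\mathbb C^2}(\xi\xi^*)\|\M_{\mathbb C^2}(\xi\xi^*)\big)\le C\qquad\text{for all unit vectors }\xi\in\mathbb C^2\otimes\h .
\]
Let $G>0$ act on $\K$ and put $T:=\M^\dagger(G^s)$. Then for every unit vector $\chi\in\h$,
\[
\Lambda_r\big(G,\N(\chi\chi^*)\big)\le2\,m(T)^r\,C^{1/\alpha}\big\langle\chi,T^{1/s}\chi\big\rangle^r .
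\]
\end{lem}

\begin{proof}
Let $N_1,\dots,N_J$ be Kraus operators of $\N$. For $\phi\in\h$ let $X_\phi:\mathbb C^J\to\K$ be the matrix with columns $N_j\phi$. It is linear in $\phi$, and $\N(\phi\phi^*)=X_\phi X_\phi^*$. Put $\theta:=\frac1r-1\in[0,1]$. Every matrix $X$ satisfies $(XX^*)^{1/r}=X(X^*X)^\theta X^*$, where the zeroth power is read as $\un$. Hence
\begin{equation}\label{eq:env}
\Lambda_r(G,XX^*)=\tr\big(G^{\frac12}X(X^*X)^\theta X^*G^{\frac12}\big)^r .
\end{equation}
Fix $\chi$, put $\Omega:=X_\chi^*X_\chi$, and define
\[
f(\phi):=\big\|G^{\frac12}X_\phi\Omega^{\frac\theta2}\big\|_{2r},\qquad\phi\in\h .
\]
Since $2r\ge1$, the function $f$ is a seminorm. By \eqref{eq:env}, $f(\chi)^{2r}=\Lambda_r(G,\N(\chi\chi^*))$.

Let $\phi$ be any unit vector. Take $\xi:=(e_0\otimes\phi+e_1\otimes\chi)/\sqrt2$ and $G':=e_0e_0^*\otimes G$. Then
\[
\N_{\mathbb C^2}(\xi\xi^*)=ZZ^*,\qquad Z:=\frac1{\sqrt2}\begin{pmatrix}X_\phi\\X_\chi\end{pmatrix}.
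\]
We have $Z^*Z\ge\Omega/2$, so $(Z^*Z)^\theta\ge2^{-\theta}\Omega^\theta$ by operator monotonicity. Applying \eqref{eq:env} to $G'$ and $Z$, and using $(1+\theta)r=1$, we get
\[
\Lambda_r\big(G',\N_{\mathbb C^2}(\xi\xi^*)\big)=\tr\Big(\tfrac12G^{\frac12}X_\phi(Z^*Z)^\theta X_\phi^*G^{\frac12}\Big)^r\ge\tfrac12f(\phi)^{2r}.
\]
Since $s\ge1$, Lemma \ref{lem:known}(1) gives
\[
\Lambda_s\big(G',\M_{\mathbb C^2}(\xi\xi^*)\big)\le\tr\big[\M_{\mathbb C^2}(\xi\xi^*)\,G'^{\,s}\big]=\tfrac12\langle\phi,T\phi\rangle .
\]
Insert these two bounds in \eqref{eq:holder}. As $\frac{\alpha-1}\alpha=\frac rs$, the result is
\begin{equation}\label{eq:flag}
f(\phi)^{2r}\le2C^{1/\alpha}\big(\tfrac12\langle\phi,T\phi\rangle\big)^{r/s}\qquad\text{for all unit vectors }\phi .
\end{equation}

Let $(a_k,P_k)$ be the dyadic decomposition of $T$. A unit vector $\phi\in P_k\h$ has $\frac12\langle\phi,T\phi\rangle\le a_k$. By the triangle inequality, \eqref{eq:flag} and \eqref{eq:dyadic},
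\[
f(\chi)\le\sum_kf(P_k\chi)\le\big(2C^{1/\alpha}\big)^{\frac1{2r}}\sum_ka_k^{\frac1{2s}}\|P_k\chi\|
\le\big(2C^{1/\alpha}\big)^{\frac1{2r}}m(T)^{\frac12}\big\langle\chi,T^{1/s}\chi\big\rangle^{\frac12}.
\]
Raise this to the power $2r$.
\end{proof}

For $\alpha<1$ we replace \eqref{eq:varmin} by a formula that is linear in the states. On any Hilbert space define
\[
\F:=\big\{(X,Y):\ X,Y>0,\ \ Y^{-1/s}\le X^{1/r}\big\},\qquad
\widehat Q(\rho\|\sigma):=\inf_{(X,Y)\in\F}\big\{\alpha\tr\rho X+(1-\alpha)\tr\sigma Y\big\}.
\]

\begin{lem}\label{lem:linear}
Let $\alpha<1$ and let $\rho,\sigma$ be states.
\begin{enumerate}
\item The set $\F$ is convex and invariant under unitary conjugation. It contains $(\lambda^rX,\lambda^{-s}Y)$ for all $(X,Y)\in\F$ and $\lambda>0$. If $(X_i,Y_i)\in\F$ for $i=1,2$, then $(X_1\otimes X_2,Y_1\otimes Y_2)\in\F$.
\item Every $(X,Y)\in\F$ satisfies $Q(\rho\|\sigma)\le(\tr\rho X)^\alpha(\tr\sigma Y)^{1-\alpha}$.
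\item For every $H>0$ there is $(X,Y)\in\F$ with $\kappa(X)\le\kappa(H)^r$, $\kappa(Y)\le\kappa(H)^s$ and
\[
(\tr\rho X)^\alpha(\tr\sigma Y)^{1-\alpha}\le\big(\nu(\rho)\nu(\sigma)\big)^z\Lambda_r(H,\rho)^\alpha\Lambda_s(H^{-1},\sigma)^{1-\alpha}.
\]
\item We have $\widehat Q(\rho\|\sigma)=\inf_\F(\tr\rho X)^\alpha(\tr\sigma Y)^{1-\alpha}$ and
\[
Q(\rho\|\sigma)\le\widehat Q(\rho\|\sigma)\le\big(\nu(\rho)\nu(\sigma)\big)^zQ(\rho\|\sigma).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $r,s\ge1$, the function $x^{1/r}$ is operator concave and $y^{-1/s}$ is operator convex. This gives convexity. The other claims follow from the definition.

(2) Take $H=X^{1/r}$ in \eqref{eq:varmin}. Then $H^{-1}\le Y^{1/s}$. Use the monotonicity of $\Lambda_s$ and Lemma \ref{lem:known}(1).

(3) Take $X:=(\nu(\rho)\Pin_\rho(H))^r$ and $Y:=(\nu(\sigma)\Pin_\sigma(H^{-1}))^s$. By Lemma \ref{lem:pinch} we have $Y^{-1/s}\le H\le X^{1/r}$, and
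\[
\tr\rho X\le\nu(\rho)^r\Lambda_r(H,\rho),\qquad\tr\sigma Y\le\nu(\sigma)^s\Lambda_s(H^{-1},\sigma).
\]
Now use $\alpha r=(1-\alpha)s=z$.

(4) For $a,b>0$, the identity $\alpha r=(1-\alpha)s$ and the weighted arithmetic-geometric mean inequality give
\begin{equation}\label{eq:scale}
\min_{\lambda>0}\big\{\alpha\lambda^ra+(1-\alpha)\lambda^{-s}b\big\}=a^\alpha b^{1-\alpha}.
\end{equation}
With (1) this proves the first claim. The second follows from (2), (3) and \eqref{eq:varmin}.
\end{proof}

\section{Proofs of main results}\label{sect:proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
(i) Denote the limit by $L$. Applying the channels to one tensor factor at a time shows that $D^{\am}(\N^{\otimes n}\|\M^{\otimes n})\le nD^{\am}(\N\|\M)$. Therefore
\begin{equation}\label{eq:easy}
L\le D^{\am}(\N\|\M),\qquad D^{\reg}(\N\|\M)\le D^{\am}(\N\|\M).
\end{equation}
For the converse we may assume that $L<\infty$. Replacing $\N,\M$ by $\N_\R,\M_\R$ does not increase $L$. So it suffices to prove
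\begin{equation}\label{eq:goal}
D(\N(\rho)\|\M(\sigma))\le D(\rho\|\sigma)+L
\end{equation}
for states $\rho,\sigma$ on $\h$ with $D(\rho\|\sigma)<\infty$. In both cases below we prove a one-shot inequality and apply it to tensor powers. Recall that $D^{\pure}(\N^{\otimes n}\|\M^{\otimes n})\le nL$ for all $n$.

\smallskip

\textbf{Case 1}: $\alpha>1$. Let $C$ be as in Lemma \ref{lem:key}, and let $H>0$ act on $\K$. Put
\[
\tau:=\M(\sigma),\qquad G:=\Pin_\tau(H),\qquad T:=\M^\dagger(G^s),\qquad H':=T^{1/s}.
\]
Note that $\kappa(T)\le\kappa(H)^s$. By Lemma \ref{lem:known}(1) and Lemma \ref{lem:pinch},
\begin{equation}\label{eq:sigmaside}
\Lambda_s(H',\sigma)\le\tr\sigma T=\tr\tau G^s\le\Lambda_s(H,\tau).
\end{equation}
Choose an orthonormal basis $(\chi_i)$ of common eigenvectors of $\rho$ and $\Pin_\rho(H')$, and write $\rho=\sum_i\lambda_i\chi_i\chi_i^*$. The eigenvalue of $\Pin_\rho(H')$ at $\chi_i$ is $\langle\chi_i,H'\chi_i\rangle$. We use in turn Lemma \ref{lem:pinch}, Lemma \ref{lem:known}(2), Lemma \ref{lem:key} and Lemma \ref{lem:pinch} again:
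\begin{align*}
\Lambda_r(H,\N(\rho))&\le\nu(\tau)^r\Lambda_r(G,\N(\rho))\\
&\le\nu(\tau)^r\sum_i\lambda_i\Lambda_r\big(G,\N(\chi_i\chi_i^*)\big)\\
&\le2\big(\nu(\tau)m(T)\big)^rC^{1/\alpha}\tr\rho\,\Pin_\rho(H')^r\\
&\le2\big(\nu(\tau)m(T)\big)^rC^{1/\alpha}\nu(\rho)\Lambda_r(H',\rho).
\end{align*}
Raise this to the power $\alpha$, and apply \eqref{eq:holder} to $H'$ together with \eqref{eq:sigmaside}. We obtain
\begin{equation}\label{eq:oneshot1}
\Lambda_r(H,\N(\rho))^\alpha\Lambda_s(H,\M(\sigma))^{1-\alpha}\le\big(2\nu(\rho)\big)^\alpha\big(\nu(\tau)m(T)\big)^z\,C\,Q(\rho\|\sigma).
\end{equation}
Now apply \eqref{eq:oneshot1} to the $n$-th tensor powers of $\N,\M,\rho,\sigma$ and $H$. We may take $C=e^{(\alpha-1)nL}$. The two factors $\nu$ are polynomially bounded in $n$ by Lemma \ref{lem:pinch}, and the factor $m$ is at most $1+ns\log_2\kappa(H)$. Taking $n$-th roots and letting $n\to\infty$ gives
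\[
\Lambda_r(H,\N(\rho))^\alpha\Lambda_s(H,\M(\sigma))^{1-\alpha}\le e^{(\alpha-1)L}Q(\rho\|\sigma).
\]
By \eqref{eq:varmax}, the supremum over $H$ yields \eqref{eq:goal}.

\smallskip

\textbf{Case 2}: $\alpha<1$. For unit vectors, $Q(\phi\phi^*\|\chi\chi^*)=|\langle\phi,\chi\rangle|^{2z}$. Let $c>0$ be such that
\begin{equation}\label{eq:c}
c\,|\langle\phi,\chi\rangle|^{2z}\le Q\big(\N(\phi\phi^*)\|\M(\chi\chi^*)\big)\qquad\text{for all unit vectors }\phi,\chi\in\h .
\end{equation}
Let $H>0$ act on $\K$. Let $(X,Y)\in\F$ be given by Lemma \ref{lem:linear}(3) for $H$ and the states $\N(\rho),\M(\sigma)$. Put $S:=\N^\dagger(X)$ and $T:=\M^\dagger(Y)$, with dyadic decompositions $(a_k,P_k)$ and $(b_l,P'_l)$. By \eqref{eq:c} and Lemma \ref{lem:linear}(2), unit vectors $\phi\in P_k\h$ and $\chi\in P_l'\h$ satisfy
\[
c\,|\langle\phi,\chi\rangle|^{2z}\le\langle\phi,S\phi\rangle^\alpha\langle\chi,T\chi\rangle^{1-\alpha}\le2a_k^\alpha b_l^{1-\alpha}.
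\]
Hence, for arbitrary $u,v\in\h$,
\[
|\langle u,v\rangle|\le\sum_{k,l}|\langle P_ku,P_l'v\rangle|\le\Big(\frac2c\Big)^{\frac1{2z}}\sum_ka_k^{\frac1{2r}}\|P_ku\|\sum_lb_l^{\frac1{2s}}\|P'_lv\| .
\]
With $\Gamma:=(2/c)^{1/z}m(S)m(T)$, inequality \eqref{eq:dyadic} turns this into
\[
|\langle u,v\rangle|^2\le\Gamma\,\langle u,S^{1/r}u\rangle\,\langle v,T^{1/s}v\rangle .
\]
The choice $v=T^{-1/s}u$ shows that $T^{-1/s}\le\Gamma S^{1/r}$. In other words, $(\Gamma^rS,T)\in\F$. Lemma \ref{lem:linear}(2) gives $Q(\rho\|\sigma)\le\Gamma^z(\tr\N(\rho)X)^\alpha(\tr\M(\sigma)Y)^{1-\alpha}$. By the choice of $(X,Y)$,
\[
c\,Q(\rho\|\sigma)\le2\big(m(S)m(T)\nu(\N(\rho))\nu(\M(\sigma))\big)^z\Lambda_r(H,\N(\rho))^\alpha\Lambda_s(H^{-1},\M(\sigma))^{1-\alpha}.
\]
Apply this to $n$-th tensor powers, where \eqref{eq:c} holds with $c=e^{(\alpha-1)nL}$. As in Case 1, the factors $m$ and $\nu$ are polynomially bounded in $n$. Take $n$-th roots, let $n\to\infty$, and take the infimum over $H$. By \eqref{eq:varmin} we get $e^{(\alpha-1)L}Q(\rho\|\sigma)\le Q(\N(\rho)\|\M(\sigma))$, which is \eqref{eq:goal}.

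\smallskip

(ii) For $\alpha>1$, two pure states have finite relative entropy only if they are equal. Hence $L\le D^{\reg}(\N\|\M)$, and the claim follows from (i) and \eqref{eq:easy}.

\smallskip

(iii) The example is modelled on \cite{HHLW}, and the bound on $D^{\reg}$ uses the positivity criterion of \cite{SHW}. In $\mathbb C^2$ let $\phi:=e_0$, $\phi':=e_1$, $\chi:=(e_0+e_1)/\sqrt2$ and $\chi':=(e_0-e_1)/\sqrt2$. Let $\N$ and $\M$ have the Kraus operators
\[
(N_i)=\Big(e_0\phi^*,\ \tfrac1{\sqrt2}e_0\phi'^*,\ \tfrac1{\sqrt2}e_1\phi'^*\Big),\qquad
(M_j)=\Big(e_1\chi^*,\ \tfrac1{\sqrt2}e_0\chi'^*,\ \tfrac1{\sqrt2}e_1\chi'^*\Big).
\]
The states $\N(\phi\phi^*)=e_0e_0^*$ and $\M(\chi\chi^*)=e_1e_1^*$ are orthogonal, while $\phi$ and $\chi$ are not. So $D^{\am}(\N\|\M)=\infty$.

The span of the products $N_i^*M_j$ contains $\phi\chi'^*$, $\phi'\chi^*$ and $\phi'\chi'^*$. It therefore contains every $P$ with $\langle\phi,P\chi\rangle=0$, including the positive definite matrix $\left(\begin{smallmatrix}1&-1\\-1&2\end{smallmatrix}\right)$. Thus there are $\delta>0$ and a matrix $w$ with $\|w\|\le1$ such that $\sum_{i,j}w_{ij}N_i^*M_j\ge\delta\un$.

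Let $\xi$ be a unit vector in $\R\otimes\h^{\otimes n}$. Let $X$ and $Y$ be the matrices whose columns are the images of $\xi$ under the product Kraus operators of $(\N^{\otimes n})_\R$ and $(\M^{\otimes n})_\R$. The two outputs are $\rho=XX^*$ and $\sigma=YY^*$. Pairing the entries of $X^*Y$ with those of $w^{\otimes n}$ gives
\[
\|\rho^{\frac12}\sigma^{\frac12}\|_1=\|X^*Y\|_1\ge\Big\langle\xi,\ \un\otimes\Big(\sum_{i,j}w_{ij}N_i^*M_j\Big)^{\otimes n}\xi\Big\rangle\ge\delta^n .
\]
Since $r,s\ge1$, H\"older's inequality gives
\[
\|\rho^{\frac12}\sigma^{\frac12}\|_1\le\big\|\rho^{\frac{r-1}{2r}}\big\|_{\frac{2r}{r-1}}\big\|\rho^{\frac1{2r}}\sigma^{\frac1{2s}}\big\|_{2z}\big\|\sigma^{\frac{s-1}{2s}}\big\|_{\frac{2s}{s-1}}=Q(\rho\|\sigma)^{\frac1{2z}}.
\]
Mixed inputs reduce to pure ones by purification and DPI. Hence $D^{\reg}(\N\|\M)\le\frac{2z}{1-\alpha}\log\frac1\delta<\infty$.
\end{proof}

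\begin{proof}[Proof of Theorem \ref{thm:reverse}]
\textbf{Case 1}: $\alpha<1$. The minimax argument below follows \cite{BHLP,FFF}, with $\widehat Q$ in place of a measured quantity. Put
\[
\widehat Q(\N\|\M):=\sup_{\omega,\,\omega'}\widehat Q(\N(\omega)\|\M(\omega')).
\]
The expression $\alpha\tr\omega\N^\dagger(X)+(1-\alpha)\tr\omega'\M^\dagger(Y)$ is affine in $(\omega,\omega')$ and in $(X,Y)$. The pairs of states form a compact convex set, and $\F$ is convex. By Sion's minimax theorem \cite{Sion} and \eqref{eq:scale},
\begin{equation}\label{eq:minimax}
\widehat Q(\N\|\M)=\inf_{(X,Y)\in\F}\|\N^\dagger(X)\|^\alpha\|\M^\dagger(Y)\|^{1-\alpha}.
\end{equation}
Take $(X_1,Y_1)\in\F$ on $\R$ and $(X,Y)\in\F$ on $\K$. Then
\[
\tr\N_\R(\rho)(X_1\otimes X)\le\|\N^\dagger(X)\|\tr\rho_\R X_1,\qquad
\tr\M_\R(\sigma)(Y_1\otimes Y)\le\|\M^\dagger(Y)\|\tr\sigma_\R Y_1 .
\]
Lemma \ref{lem:linear} and \eqref{eq:minimax} now give
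\begin{equation}\label{eq:oneshot2}
Q(\N_\R(\rho)\|\M_\R(\sigma))\le\widehat Q(\rho_\R\|\sigma_\R)\,\widehat Q(\N\|\M).
\end{equation}

The function $\widehat Q$ is jointly concave, being an infimum of linear functions, and it is unitarily invariant. So the supremum that defines $\widehat Q(\N^{\otimes n}\|\M^{\otimes n})$ may be restricted to permutation invariant $\omega,\omega'$. The outputs are then permutation invariant too. By Lemmas \ref{lem:pinch} and \ref{lem:linear}(4),
\begin{equation}\label{eq:poly}
\widehat Q(\N^{\otimes n}\|\M^{\otimes n})\le(n+1)^{2zd^2}\exp\big((\alpha-1)D^{\mn}(\N^{\otimes n}\|\M^{\otimes n})\big).
\end{equation}
The same lemmas bound $\widehat Q(\rho_\R^{\otimes n}\|\sigma_\R^{\otimes n})$ by $Q(\rho_\R\|\sigma_\R)^n$ times a polynomial in $n$. Apply \eqref{eq:oneshot2} to $n$-th tensor powers, take $n$-th roots, and let $n\to\infty$. This proves \eqref{eq:reverse}.

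By \eqref{eq:minimax} and Lemma \ref{lem:linear}(1), $\widehat Q(\N\|\M)$ is submultiplicative under tensor products. Since $Q\le\widehat Q$, for all $l\ge1$ we have
\[
\exp\big((\alpha-1)D^{\mn}(\N^{\otimes nl}\|\M^{\otimes nl})\big)\le\widehat Q(\N^{\otimes n}\|\M^{\otimes n})^l .
\]
Insert \eqref{eq:poly}, take logarithms, and let $l\to\infty$. This proves \eqref{eq:rate}.

\smallskip

\textbf{Case 2}: $z=\alpha>1$. This case is due to \cite{FFF}. It also follows from the argument above with the inequalities reversed, as we now indicate. Here $r=1$. Use the convex set $\F':=\{(X,Y):X,Y>0,\ X\le Y^{1/s}\}$, which is closed under tensor products, and put
\[
\widehat Q(\rho\|\sigma):=\sup_{\F'}\big\{\alpha\tr\rho X-(\alpha-1)\tr\sigma Y\big\}=\sup_{\F'}(\tr\rho X)^\alpha(\tr\sigma Y)^{1-\alpha}.
\]
The two suprema agree by the scaling $(X,Y)\mapsto(\lambda X,\lambda^sY)$. The choice $H=Y^{1/s}$ in \eqref{eq:varmax} gives $\widehat Q\le Q$. The choice $(X,Y)=(H,(\nu(\sigma)\Pin_\sigma(H))^s)$ gives $Q\le\nu(\sigma)^\alpha\widehat Q$. The minimax theorem gives
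\[
\inf_{\omega,\,\omega'}\widehat Q(\N(\omega)\|\M(\omega'))=\sup_{\F'}\lambda_{\min}(\N^\dagger(X))^\alpha\|\M^\dagger(Y)\|^{1-\alpha}.
\]
With this infimum as $\widehat Q(\N\|\M)$, product pairs yield the reverse of \eqref{eq:oneshot2}. As $\widehat Q$ is now jointly convex, the inputs may again be symmetrized, and the passage to tensor powers is as before.

\smallskip

\textbf{Case 3}: $\alpha>1$ and $z<\alpha$. We show that \eqref{eq:reverse} fails. Put $p:=1/r>1$. The function $x^p$ is not monotone on $2\times2$ matrices. So on $\R=\mathbb C^2$ there are a faithful state $\omega$, an operator $\omega'\ge\omega$ and a unit vector $e$ with $\langle e,\omega'^{\,p}e\rangle<\langle e,\omega^pe\rangle$. For $\tau_\delta:=\delta ee^*+(1-\delta)(\un-ee^*)$ and any $A\ge0$,
\[
\lim_{\delta\downarrow0}\delta^{\alpha-1}Q(A\|\tau_\delta)=\langle e,A^pe\rangle^z .
\]
We can therefore fix a faithful state $\tau$ with
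\begin{equation}\label{eq:nonmono}
Q(\omega'\|\tau)<Q(\omega\|\tau).
\end{equation}
Choose $\lambda\in(0,1)$ so small that $\eta:=\frac\lambda{1-\lambda}(\omega'-\omega)\le\omega$. For $0<\epsilon<1$ define qubit channels and input states by
\begin{gather*}
\N(A):=\operatorname{diag}\big(A_{00}+\lambda A_{11},\,(1-\lambda)A_{11}\big),\qquad\M(A):=(\tr A)\operatorname{diag}(\epsilon,1-\epsilon),\\
\rho:=\eta\otimes e_0e_0^*+(\omega-\eta)\otimes e_1e_1^*,\qquad\sigma:=\tau\otimes e_0e_0^* .
\end{gather*}
Then $\rho_\R=\omega$ and $\sigma_\R=\tau$. Since $\eta+\lambda(\omega-\eta)=\lambda\omega'$, we have
\[
Q(\N_\R(\rho)\|\M_\R(\sigma))=\lambda^\alpha\epsilon^{1-\alpha}Q(\omega'\|\tau)+(1-\lambda)^\alpha(1-\epsilon)^{1-\alpha}Q(\omega-\eta\|\tau).
\]
Every output of $\N^{\otimes n}$ is diagonal and has weight at least $\lambda^n$ at $e_0^{\otimes n}$. Hence
\[
\exp\big((\alpha-1)D^{\mn,\reg}(\N\|\M)\big)\ge\lambda^\alpha\epsilon^{1-\alpha}.
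\]
So \eqref{eq:reverse} would imply $Q(\N_\R(\rho)\|\M_\R(\sigma))\ge\lambda^\alpha\epsilon^{1-\alpha}Q(\omega\|\tau)$. Multiplying by $\epsilon^{\alpha-1}$ and letting $\epsilon\downarrow0$ contradicts \eqref{eq:nonmono}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponents}]
Throughout, $z=1$ and $\alpha$ ranges over $(0,1)$. For $A,B\ge0$ put
\[
\operatorname{err}(A,B):=\min_{0\le E\le\un}\tr[A(\un-E)+BE].
\]
We use the quantum Chernoff bound \cite{ACM,NS}, in its form for unnormalized operators (see \cite{AM}):
\begin{equation}\label{eq:qcb}
\operatorname{err}(A,B)\le\tr A^\alpha B^{1-\alpha},\qquad
\lim_{l\to\infty}\operatorname{err}(A^{\otimes l},B^{\otimes l})^{1/l}=\inf_\alpha\tr A^\alpha B^{1-\alpha}.
\end{equation}
Define
\[
g(\alpha):=(\alpha-1)\Delta_\alpha,\qquad
g_k(\alpha):=\frac1k\log\max_{\omega,\,\omega'}\tr\N^{\otimes k}(\omega)^\alpha\M^{\otimes k}(\omega')^{1-\alpha}.
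\]
Each $g_k$ is convex, being a supremum of convex functions. By \eqref{eq:rate},
\begin{equation}\label{eq:uniform}
0\le g(\alpha)-g_k(\alpha)\le2d^2\,\frac{\log(k+1)}k\qquad\text{for all }\alpha .
\end{equation}
Thus $g$ is convex. It is also bounded. Indeed $g\le0$, and if $\rho_0,\sigma_0$ are the outputs of the maximally mixed state, then $g\ge g_1\ge\log\tr\rho_0\sigma_0>-\infty$. In particular $\Delta_0=-g(0+)$ exists. For $t\in\mathbb R$ put
\[
g^*(t):=\sup_\alpha\{\alpha t-g(\alpha)\},\qquad
\pi_n(t):=\min_E\big\{e^{-nt}\varepsilon_n^{\rm I}(E)+\varepsilon_n^{\rm II}(E)\big\}.
\]
We claim that
\begin{equation}\label{eq:claim}
\pi_n(t)\le e^{-ng^*(t)}\quad\text{for all }n,\qquad\lim_{n\to\infty}\tfrac1n\log\pi_n(t)=-g^*(t).
\end{equation}

Theorem \ref{thm:reverse} and induction on $n$ show that $D_\alpha(\rho\|\sigma)\ge n\Delta_\alpha$ for all $\rho\in\Sn_n(\N)$ and $\sigma\in\Sn_n(\M)$. By the minimax theorem and \eqref{eq:qcb},
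\[
\pi_n(t)=\max_{\rho\in\Sn_n(\N),\ \sigma\in\Sn_n(\M)}\operatorname{err}(e^{-nt}\rho,\sigma)\le e^{n(g(\alpha)-\alpha t)}
\]
for every $\alpha$. This is the upper bound in \eqref{eq:claim}.

For the lower bound fix $k$, and let $\rho=\N^{\otimes k}(\omega)$ and $\sigma=\M^{\otimes k}(\omega')$. Put $l:=\lceil n/k\rceil$. A non-adaptive adversary can produce the marginals of $\rho^{\otimes l}$ and $\sigma^{\otimes l}$ on the first $n$ systems. Therefore
\[
\pi_n(t)\ge e^{-k|t|}\operatorname{err}\big((e^{-kt}\rho)^{\otimes l},\sigma^{\otimes l}\big).
\]
By \eqref{eq:qcb},
\[
\liminf_{n\to\infty}\frac1n\log\pi_n(t)\ge\frac1k\log\,\sup_{\omega,\,\omega'}\,\inf_\alpha\,e^{-k\alpha t}\tr\rho^\alpha\sigma^{1-\alpha}.
\]
The function under the infimum is continuous and convex in $\alpha$. It is continuous and concave in $(\omega,\omega')$ by Lieb's concavity theorem \cite{Lieb}. By Sion's theorem the right hand side equals $\inf_\alpha\{g_k(\alpha)-\alpha t\}$. This tends to $-g^*(t)$ as $k\to\infty$, by \eqref{eq:uniform}. So \eqref{eq:claim} holds. The lower bound used only non-adaptive strategies, so \eqref{eq:claim} and everything below also hold for a non-adaptive adversary.

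Taking $t=0$ in \eqref{eq:claim} gives \eqref{eq:chernoff}.

To prove \eqref{eq:hoeffding}, denote the minimum there by $\beta_n$. Fix $\alpha$ and put $t:=(\gamma+g(\alpha))/\alpha$. Then $g^*(t)\ge\gamma$. By \eqref{eq:claim}, an optimal test for $\pi_n(t)$ has $\varepsilon_n^{\rm II}\le e^{-n\gamma}$ and $\varepsilon_n^{\rm I}\le e^{-n(\gamma-t)}$. Since $\gamma-t=\frac{1-\alpha}\alpha(\Delta_\alpha-\gamma)$, the lower limit of $-\frac1n\log\beta_n$ is at least the right hand side of \eqref{eq:hoeffding}. If $\gamma<\Delta_0$, that side is infinite and we are done.

Let $\gamma>\Delta_0$. The function $g^*$ is finite, convex and nondecreasing. It tends to $\Delta_0$ at $-\infty$ and to $\infty$ at $+\infty$. Hence $g^*(t)<\gamma$ for every $t<t_0$, where
\[
t_0:=\sup\{t:g^*(t)\le\gamma\}=\inf_\alpha\frac{\gamma+g(\alpha)}\alpha .
\]
For such $t$, \eqref{eq:claim} gives $e^{-nt}\beta_n\ge\pi_n(t)-e^{-n\gamma}\ge\frac12\pi_n(t)$ when $n$ is large. Thus
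\[
\limsup_{n\to\infty}-\tfrac1n\log\beta_n\le g^*(t)-t<\gamma-t .
\]
Let $t\uparrow t_0$. Since $\gamma-t_0$ is the right hand side of \eqref{eq:hoeffding}, the proof is complete.
\end{proof}

\end{document}
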